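\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Massive Operator Matrix Elements beyond Three Loops\\
for Polarized and Unpolarized Deep-Inelastic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two classes of contributions to the unpolarized and polarized massive operator matrix elements are obtained in Mellin space at every order in $\alpha_s$. For the transition $g\to Q$, the three highest towers of large-$N$ logarithms are resummed using the expansion by regions. For all transitions from a light quark, the $n$-loop color factor $C_FT_F^{n-1}$ is calculated for general $N$. We give explicit four-loop terms and test both calculations against known three-loop results.
\end{abstract}

\section{Introduction}

\noindent
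Massive operator matrix elements (OMEs) determine the heavy-flavor parts of the deep-inelastic structure functions at $Q^2\gg m^2$ and the matching of parton densities at flavor thresholds. They were calculated to $O(\alpha_s^2)$ in \cite{BU}, and confirmed and reduced to compact form in Mellin space in \cite{BBK}. At $O(\alpha_s^3)$, fixed moments \cite{MOM} and the terms proportional to the number $N_F$ of light flavors \cite{NF} came first. The single-mass calculation was completed in \cite{AQG}, and the two-mass terms are now known as well \cite{REV}. The non-singlet splitting functions have reached four loops \cite{P4}. For the constant terms of the massive OMEs, the only result beyond three loops that we know of is the leading small-$x$ series \cite{CCH}.

In this note we extend each OME of \cite{BBK} to all orders, within a well-defined class of terms. For $A_{Qg}$ and $\Delta A_{Qg}$ we determine the terms $\alpha_s^n\ln^{k}(N)/N$ with $k=2n-1,\,2n-2,\,2n-3$. Their three-loop coefficients were found numerically in \cite{AQG}, where no prediction was available for comparison. For the non-singlet, transversity, pure-singlet and $q\to g$ OMEs we determine all $n$-loop terms with $n-1$ closed quark loops, exactly in $N$.

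Both calculations build on earlier ideas. Off-diagonal double logarithms in massless scattering were resummed from their $D$-dimensional structure in \cite{VOGT}. This structure was explained in effective field theory in \cite{SCET}, and the factorization of soft-quark emission which we adapt is that of \cite{JET,BSS}. Chains of quark loops were used for anomalous dimensions in \cite{GRA} and written as integrals over the gluon virtuality in \cite{BBB}.

\section{The Method}

\noindent
We work in $D=4-2\ep$ dimensions with the pole mass $m$ and the $\overline{\rm MS}$ coupling $a=\alpha_s/(4\pi)$ of $N_F+1$ flavors. We set $\mu=m$, since the dependence on $\mu$ follows from the evolution equations. Polarized quantities refer to the Larin scheme \cite{LAR}. The OMEs $A=\sum_n a^nA^{(n)}$ are related to the on-shell matrix elements $\hat A$ of the bare operators by
\begin{equation}
Z'\hat A=A\,Z ,\qquad \frac{dZ'}{d\ln\mu^2}=P\,Z' .
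\label{match}
\end{equation}
Here $Z$ and $Z'$ are the minimal renormalization matrices for $N_F$ and $N_F+1$ flavors, and $P$ is the matrix of splitting functions. We write $\tau=4T_F/3$ and $\bar x=1-x$.

\paragraph{The transition $g\to Q$.}
For $x\to1$ the unobserved final state carries the light-cone momentum $\bar xp^+\sim p^+/N$ and contains a heavy antiquark. Choose a frame with $p^+\sim Nm$. The regions of $(k^+,k_\perp,k^-)$ which have a scale are the soft region $m(1,1,1)$, the hard-collinear region $m(N,\sqrt N,1)$ and the collinear region $m(N,1,1/N)$. Only soft lines can cross the cut. As in the massless resummations, we take the expansion by regions \cite{REG}, with this list of regions, to hold at all orders. This is the one assumption of our derivation, and it is tested in Section~3.

At order $1/N$, the hard-collinear subgraph converts the gluon into the observed quark and one soft antiquark, and $m$ is negligible inside it. It is the radiative jet function $J(p^+\omega)$ of \cite{JET}, where $\omega$ is the soft minus-momentum. In $\hat A_{gg}$ no hard-collinear subgraph has a scale at leading power. Hence, for bare quantities,
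\begin{equation}
\hat A_{Qg}=\frac{C_g}{N}\int d\omega\, d\omega'\,J(p^+\omega)J^*(p^+\omega')\,
{\cal S}_Q(\omega,\omega';p^+/N,m),\qquad \hat A_{gg}=C_g\,{\cal S}_g(p^+/N,m).
\label{fac}
\end{equation}
The collinear factor $C_g$ belongs to the external gluon and differs from one only through closed heavy-quark loops. It drops out of the ratio of the two OMEs, and so do the rapidity divergences which it cancels in the soft functions ${\cal S}$.

By boost invariance, ${\cal S}_Q/{\cal S}_g$ depends on $\omega$ only through $\omega p^+/N$, and likewise for $\omega'$. The $j$-loop term of $JJ^*$ is homogeneous of degree $-j\ep$, so it produces the factor $N^{-j\ep}$. At least one loop is soft. With $L=\ln N+\gamma_E$ we obtain
\begin{equation}
\hat\rho\equiv\frac{N}{4T_F}\frac{\hat A_{Qg}}{\hat A_{gg}}
=\sum_{n\ge1}a^n\sum_{j=0}^{n-1}d_{nj}(\ep)\,u^j,\qquad
u=u(L)=\frac{1-e^{-\ep L}}{\ep},
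\label{poly}
\end{equation}
up to power corrections in $1/N$. The jet function has the single Dirac structure $\gamma_\perp^i$, which passes the gluon helicity to the quark, and the soft function is invariant under transverse rotations. Therefore $\Delta A_{Qg}=A_{Qg}$ at this power of $N$.

Let $\rho=(N/4T_F)A_{Qg}/A_{gg}=\sum_n a^n\rho_n$, which is regular at $\ep=0$. Products of two off-diagonal entries are suppressed by $1/N^2$. Dividing the $Qg$ entry of (\ref{match}) by the $gg$ entry thus gives
\[
\hat\rho=\Omega\rho-\frac{N}{4T_F}\frac{Z'_{Qg}}{Z'_{qq}},\qquad \Omega=\frac{Z'_{gg}}{Z'_{qq}} .
\]
We apply ${\cal D}=(\ep+\beta_0a+\dots)\,a\partial_a$ and use ${\cal D}Z'=-PZ'$. This yields ${\cal D}\hat\rho=a\Omega\Phi$, with the finite function
\begin{equation}
a\Phi=\sum_{n\ge1}a^nP_n+({\cal D}+P_{qq}-P_{gg})\rho,\qquad
P_{Qg}=\frac{4T_F}{N}\sum_{n\ge1}a^nP_n .
\label{phi}
\end{equation}
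The diagonal splitting functions are linear in $L$ at all orders \cite{KOR}. Thus $P_{qq}-P_{gg}=L\gamma_1+\gamma_0$, with $\gamma_1=\delta\,(a+Ka^2)+\dots$, $\gamma_0=-ba+\dots$ and
\begin{align*}
\delta&=4(C_A-C_F), & \beta_0&=\tfrac{11}{3}C_A-\tau(N_F+1),\\
b&=\beta_0-3C_F, & K&=\left(\tfrac{67}{9}-2\zeta_2\right)C_A-\tfrac53\tau(N_F+1).
\end{align*}

Call a series admissible if its coefficient of $a^k$ is a polynomial of degree at most $k$ in $u$, with coefficients independent of $L$. By (\ref{poly}), $\Omega\Phi$ is admissible, and so is its logarithm. Let $a(s)$ be the $D$-dimensional coupling at the scale $m^2e^s$. Its coefficient of $a^k$ is a combination of $e^{-j\ep s}$ with $1\le j\le k$. The series
\[
\ln\Omega-\int_0^Lds\,(L-s)\gamma_1(a(s))
=\int_0^\infty ds\left[\min(s,L)\,\gamma_1(a(s))+\gamma_0(a(s))\right]
\]
is then admissible too, because $\int_0^\infty ds\min(s,L)e^{-j\ep s}=(1-e^{-j\ep L})/(j\ep)^2$. Subtracting it from $\ln(\Omega\Phi)$ we find
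\begin{equation}
\ln\Phi=-\int_0^Lds\,(L-s)\gamma_1(a(s))+\sum_{0\le j\le k}e_{kj}(\ep)\,a^ku^j .
\label{exp}
\end{equation}
The $e_{kj}$ are regular at $\ep=0$. Indeed, the sum is finite and $u\to L$, so a leading pole would multiply a non-zero polynomial in $L$.

We assign the rank $2n+r-l$ to a term $a^n\ep^rL^l$ of $\Phi$, and the rank $2n-1+r-l$ to such a term of $\rho$. The three highest towers are the ranks $0,1,2$. All terms of (\ref{exp}) have non-negative rank, and ranks add in products. The one-loop OME gives $\Phi_0=\exp(e_{00})=e^{\gamma_E\ep}\Gamma(1+\ep)$. Only four further numbers enter up to rank two: $e_{11}(0)$, $e_{11}'(0)$, $e_{10}(0)$ and $e_{22}(0)$. To this accuracy, with $\Phi=\sum_n a^n\Phi_n$, Eq.~(\ref{phi}) reads
\begin{equation}
P_n+n\ep\rho_n=\Phi_{n-1}-\left[\delta L-b+(n-1)\beta_0\right]\rho_{n-1}-\delta KL\,\rho_{n-2}.
\label{rec}
\end{equation}
Since $P_n$ does not depend on $\ep$, this determines both $P_n$ and $\rho_n$.

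Finally, $A_{gg}^{(1)}=0$ at $\mu=m$. The logarithms in $A_{gg}^{(n)}$ are cusp and rapidity logarithms, at most one for each loop other than the closed heavy-quark loop. So $A_{gg}-1$ has rank at least three, and $A_{Qg}=4T_F\rho/N$ for the towers considered.

\paragraph{Transitions from a light quark.}
The color factor $C_FT_F^{n-1}$ comes from a single gluon line dressed by one-loop quark bubbles. These diagrams are evaluated directly. Let $v=-k^2$ be the gluon virtuality, $\hat a$ the bare coupling, and $M^2=m_q^2+y\bar yv$ for a flavor of mass $m_q$. The dressed line carries the factor
\[
\alpha(v)=\frac{\hat a}{1+\Pi},\qquad
\Pi=\sum_q 8T_F\hat a\,e^{\gamma_E\ep}\Gamma(\ep)\int_0^1dy\,y\bar y\left(\frac{\mu^2}{M^2}\right)^{\ep}.
\]
Because $p^2=0$, expansion in $p$ and angular averaging leave only the integral over $v$:
\begin{equation}
\left\{\hat A^{\rm NS}-1,\ \hat A_{iq}\right\}
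=\frac{2C_Fe^{\gamma_E\ep}}{\Gamma(1-\ep)}\int_0^\infty\frac{dv}{v}\left(\frac{\mu^2}{v}\right)^{\ep}
\Bigl\{f\,\alpha,\ \ \alpha^2\sum_\lambda f_\lambda V^i_\lambda\Bigr\}.
\label{bare}
\end{equation}
In the first case the operator sits on the open quark line. In the second it sits on the gluon or on a bubble, and $\hat aV^i_\lambda$ is its amputated matrix element in a virtual gluon of polarization $\lambda$. The weights $f$ and $f_\lambda$ depend only on $N$ and $\ep$.

Let $\sigma^i$ be the Euclidean Dirac matrices of the $d=2-2\ep$ transverse dimensions and $\sigma^{ij}=\frac12[\sigma^i,\sigma^j]$. The vector, transversity and axial operators contain an antisymmetrized product $\Sigma$ of $\kappa=0,1,2$ such matrices, respectively, and $\sigma^j\Sigma\sigma^j=(-1)^\kappa(d-2\kappa)\Sigma$.

Since $f$ does not depend on the function $\alpha$, we fix it with a massive gluon, $\alpha=\hat av/(v+m_g^2)$. Real emission gives
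\[
2C_F\hat a\,e^{\gamma_E\ep}\mu^{2\ep}\int\frac{d^dl}{\pi^{d/2}}
\left[\frac{2x}{\bar x\,(l^2+xm_g^2)}+\frac{(d-2\kappa)^2}{2d}\,\frac{\bar x\,l^2}{(l^2+xm_g^2)^2}\right].
\]
The first term is the interference with the gluon vertex of the operator, and the second is the ladder. The virtual terms are independent of $N$ and $\kappa$, and follow from quark number conservation at $\kappa=0$. Therefore
\begin{align}
f(\ep)&=\int_0^1dx\,x^{-\ep}\left\{\frac{2x}{\bar x}\left(x^{N-1}-1\right)
+\bar x\left[(1-\kappa-\ep)^2x^{N-1}-(1-\ep)^2\right]\right\}=\sum_{k\ge0} f_k\ep^k,\nonumber\\
f_k&=-2S_{k+1}(N)+2+\frac1{2^{k+1}}+\frac{(N-1+\kappa)^2}{N^{k+1}}-\frac{(N+\kappa)^2}{(N+1)^{k+1}},
\label{fk}
\end{align}
with the harmonic sums $S_k(N)=\sum_{j=1}^Nj^{-k}$.

In the singlet case the insertion is a conserved tensor built from $k$ and the light-like vector $\Delta$ of the operator. It has a transverse part $T$ and a longitudinal part $L$ along $(k+v\Delta/k^+)/\sqrt v$. The $k^-$ integration puts the intermediate quark on shell, with $k^+=\xi p^+$ and $k_\perp^2=\bar\xi v$. Up to terms which vanish by conservation, the quark line gives $4p^\mu p^\nu-vg^{\mu\nu}$. Its projections are $2v\varphi_\lambda/\xi$, where
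\[
\varphi_L=2\bar\xi/\xi,\qquad \varphi_T=\varphi_L+(1-\ep)\xi .
\]
In the polarized case only the transverse part contributes, weighted with the helicity in the $(1,2)$ plane. The emission vertex $(2-\xi)k^i+\xi\sigma^{ij}k^j$ gives the weight $2-\xi$ for $k_\perp$ in this plane and $\xi$ for $k_\perp$ orthogonal to it. These directions carry the fractions $2/d$ and $1-2/d$ of $k_\perp^2$, so $\Delta\varphi_T=\xi+2\bar\xi/(1-\ep)$. From $f_\lambda=\int_0^1d\xi\,\xi^{N-1}\bar\xi^{-\ep}\varphi_\lambda$ we get
\begin{multline}
\{f_T,\ f_L,\ \Delta f_T\}=\frac{(N-2)!}{(1-\ep)_{N+1}}
\bigl\{(1-\ep)(N^2+N+2-2\ep),\\ 2(1-\ep)(N+1-\ep),\ \ (N-1)(N+2)\bigr\},
\label{flux}
\end{multline}
where $(x)_k$ is the Pochhammer symbol.

The gluon operator has $V^g_\lambda=\delta_{\lambda T}/\hat a$. For a quark operator, gauge invariance allows polarization vectors orthogonal to $\Delta$, and then only the box diagram remains. Its transverse and longitudinal light-front vertices are $(y-\bar y)l^i+\sigma^{ij}l^j+m_q\sigma^i\sigma^0$ and $2y\bar y\sqrt v$, where $\sigma^0$ is one further anticommuting matrix. The numerators over $(l^2+M^2)^2$ are
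\[
\Bigl(1-\frac{2y\bar y}{1-\ep}\Bigr)l^2+m_q^2,\qquad 4y^2\bar y^2v,\qquad
\Bigl(1-\frac{2\bar y}{1-\ep}\Bigr)l^2+m_q^2
\]
in the three cases, and the integration over $l$ gives
\begin{multline}
\{V_T,\ V_L,\ \Delta V_T\}=4T_Fe^{\gamma_E\ep}\Gamma(1+\ep)\int_0^1dy\,y^{N-1}\left(\frac{\mu^2}{M^2}\right)^{\ep}\\
\times\left\{\frac{1-2y\bar y}{\ep}-\frac{y\bar yv}{M^2},\ \ \frac{4y^2\bar y^2v}{M^2},\ \
\frac{2y-1}{\ep}-\frac{y\bar yv}{M^2}\right\}.
\label{V}
\end{multline}
All $y$-integrals needed below are of the form
\begin{align}
\{\eta_T,\ \eta_L,\ \Delta\eta_T\}(s)&\equiv\int_0^1\frac{dy\,y^{N-1}(y\bar y)^s}{6B(2+s,2+s)}
\left\{1-2y\bar y+s,\ -4sy\bar y,\ 2y-1+s\right\}\nonumber\\
&=\frac{(2+s)_{N-2}}{6\,(4+2s)_{N-1}}\bigl\{N^2+N+2+4s(N+1+s),\nonumber\\
&\hspace{3.2cm}-4s(N+s),\ \ (N-1+2s)(N+2+2s)\bigr\}.
\label{eta}
\end{align}
In particular, a massless flavor has $V_\lambda=4T_FG\,\eta_\lambda(-\ep)(\mu^2/v)^\ep/\ep$, with $G=6e^{\gamma_E\ep}\Gamma(1+\ep)B(2-\ep,2-\ep)$. We define
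\begin{align}
g(\ep)&=\frac{e^{\gamma_E\ep}}{G\,\Gamma(1-\ep)}, &
R(\ep)&=g f,\qquad r(\ep)=g f_T, &
H(\ep)&=g\sum_\lambda f_\lambda(\ep)\eta_\lambda(-\ep),\nonumber\\
E(s)&=\frac{e^{5s/3}}{g(-s)}, &
U(s)&=E(s)\sum_\lambda f_\lambda(0)\eta_\lambda(s), &
Y_n&=\frac{H_n}{n}-\eta_T(0)\,r_n .
\label{gen}
\end{align}
An integer subscript denotes a Taylor coefficient. In the polarized case one uses $\Delta f_T$ and $\Delta\eta_T$ and omits $\lambda=L$.

It remains to renormalize (\ref{bare}). The counterterms $Z'_{ig}$ turn $V^g_T$ into $1/a$ and remove the pole $4T_F\eta_T(0)/\ep$ from (\ref{V}). The resulting integrand is finite at fixed $v$. For $v\to\infty$ it approaches the integrand $I'_i$ of $N_F+1$ massless flavors. For $v\to0$ it approaches $\sum_jA^{[0]}_{ij}I_j$, where $I_j$ is the integrand of $N_F$ massless flavors and $A^{[0]}$ is the part of $A$ without $C_F$ and $C_A$. Both limits are exact in $\ep$, with power corrections in $v$.

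We subtract these limits above and below $v_0=m^2e^{5/3}$, respectively. The remainder converges at $\ep=0$. Since scaleless integrals vanish, the subtracted pieces combine with the remaining counterterms in (\ref{match}) to
\[
X_i'-\sum_jA_{ij}^{[0]}X_j,\qquad X_j=Z_{jq}-\delta_{jq}+\int_{v_0}^\infty \frac{dv}{v}\,I_j .
\]
Each $X_j$ is a renormalized matrix element with an infrared cut, and so it is finite. We may therefore set $\ep=0$ in $A^{[0]}$ and in the matching of the coupling, and both are then trivial at $\mu=m$. As $Z-1$ consists of poles, $X_j$ is the $\ep^0$ term of the integral.

For $n_f$ massless flavors put $\beta=-\tau n_f$ and $\nu=\beta a/\ep$, so that $\hat a=a/(1+\nu)$. We integrate over $t=-\Pi=\beta\hat aG(\mu^2/v)^\ep/\ep$. Its value at $v_0$ obeys $1/(1-t_0)=(1+\nu)\chi$, with $\chi=\alpha(v_0)/a=1+O(\ep)$. The non-singlet, gluon and one-flavor pure-singlet integrals are
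\[
\frac{2C_FR}{\beta}\int_0^{t_0}\frac{dt}{1-t},\qquad
\frac{2C_F\,r}{\beta(1+\nu)}\int_0^{t_0}\frac{dt}{(1-t)^2},\qquad
\frac{8C_FT_F}{\beta^2}\int_0^{t_0}\frac{dt}{(1-t)^2}\Bigl[Ht-\frac{\eta_T(0)\,r\,\nu}{1+\nu}\Bigr].
\]
They depend on $\chi$ through $R\ln\chi$, $r(\chi-1)$ and $(\chi-1)[H+\nu(H-\eta_T(0)r)]-H\ln\chi$. All three vanish at $\ep=0$, the last because $H_0=\eta_T(0)r_0$. Setting $\chi=1$ and expanding in $\nu$ gives
\begin{equation}
\bigl\{X^{(n)}_{\rm NS},\ X^{(n)}_g,\ X^{(n)}_{\rm PS}\bigr\}
=2C_F\tau^{n-1}\bigl\{n_f^{n-1}R_n/n,\ \ n_f^{n-1}r_n,\ \ 3n_f^{n-2}Y_n\bigr\},\qquad n\ge2 .
\label{X}
\end{equation}

\section{Results}

\paragraph{The transition $g\to Q$.}
The four constants in (\ref{exp}) follow from published results. With $c=2C_A+(5-2\zeta_2)C_F$, the large-$N$ limits of the splitting functions \cite{VMV} are
\[
P_1=1,\qquad P_2=-\frac{\delta}{2}L^2+c,\qquad
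P_3=\frac{\delta^2}{24}L^4+\frac{\delta b}{12}L^3+\delta\Bigl(\zeta_2C_A-\frac K2-\frac72C_F\Bigr)L^2+O(L).
\]
The unpolarized two-loop constant of \cite{BBK} tends to $(T_F\delta/N)[L^3/3+(3\zeta_2-1)L+O(1)]$. Since $\rho_1=(\Phi_0-1)/\ep=\zeta_2\ep/2+\dots$, this corresponds to $\rho_2=\delta[L^3/12+(\zeta_2-1)L/4]+O(1)$ at $\ep=0$.

For $n=2$ we have $\Phi_1=\Phi_0[-\delta(L-u)/\ep+e_{11}u+e_{10}]$. The $\ep^0$ term of (\ref{rec}) gives $e_{11}(0)=0$ and $e_{10}(0)=c$, and the term $\ep L$ gives $e'_{11}(0)=\delta(\zeta_2-\frac12)$. For $n=3$ the term $\ep^0L^2$ gives $e_{22}(0)=\zeta_2\delta^2/2$. Up to rank two, therefore,
\begin{equation}
\ln\Phi=-\frac{\delta}{\beta_0}\int_0^L\! ds\,\ln\left[1+\beta_0a\,u(s)\right]
-a^2\delta K\int_0^L\! ds\,(L-s)e^{-2\ep s}
+\frac{\zeta_2}{2}(\ep+a\delta u)^2+a\Bigl(c-\frac{\ep\delta u}{2}\Bigr).
\label{main}
\end{equation}
Equations (\ref{rec}) and (\ref{main}) determine the three highest logarithms of $A_{Qg}$ and $\Delta A_{Qg}$ at every order.

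The highest tower can be summed in closed form. Put $z=a\delta L^2$, $w=\ep L$, $\varsigma=(w-1+e^{-w})/w^2$, $F=\delta L\rho$ and $\sum_n a^{n-1}P_n={\cal B}(z)$. At rank zero, (\ref{phi}) becomes $(1+w\partial_z)F=e^{-z\varsigma}-{\cal B}(z)$. The solution which is a power series in $w$ is
\[
F=\frac{w\,e^{-z\varsigma}}{1-e^{-w}}-\sum_{k\ge0}(-w)^k\,{\cal B}^{(k)}(z).
\]
It must vanish at $z=0$. This requires ${\cal B}^{(k)}(0)=B_k/k!$, with the Bernoulli numbers $B_k$ ($B_1=-\frac12$), and reproduces the resummed splitting function of \cite{VOGT}. At $w=0$ we obtain
\begin{equation}
A_{Qg}^{\rm LL}=\Delta A_{Qg}^{\rm LL}=\frac{T_F}{(C_A-C_F)\,NL}
\left[e^{-z/2}-\sum_{k=0}^\infty\frac{B_k}{(k!)^2}z^k\right],\qquad z=4a(C_A-C_F)L^2 .
\label{LL}
\end{equation}
The first term of this series is the $S_1^3$ term of \cite{BBK}.

Including ranks one and two, and keeping the powers of $w$ needed at four loops, (\ref{rec}) and (\ref{main}) give
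\begin{align*}
\rho_2={}&\delta\Bigl[\frac1{12}-\frac w{48}+\frac{w^2}{240}\Bigr]L^3
+\delta\Bigl[\frac{\zeta_2-1}{4}+(1-3\zeta_2)\Bigl(\frac w8-\frac{w^2}{24}\Bigr)\Bigr]L,\\
\rho_3={}&\delta^2\Bigl[-\frac1{48}+\frac{11w}{1080}\Bigr]L^5
+\delta\Bigl[-\frac{4\beta_0+b}{144}+\frac{12\beta_0+b}{720}w\Bigr]L^4\\
&+\delta\Bigl[\delta\frac{1-5\zeta_2}{24}+\frac{2K+c}{18}
+\Bigl(\delta\frac{31\zeta_2-8}{144}-\frac{4K+c}{72}\Bigr)w\Bigr]L^3,\\
\Phi_3={}&\delta^3\frac{w-1}{48}L^6+\delta^2\beta_0\frac{13w-12}{144}L^5\\
&+\Bigl[\delta^3\frac{(22\zeta_2-3)w-12\zeta_2}{48}+\delta^2K\frac{1-w}{4}
+\delta^2c\,\frac{3-2w}{24}+\delta\beta_0^2\frac{6w-5}{60}\Bigr]L^4 .
\end{align*}
One more step yields the four-loop term, which is the same in the unpolarized and polarized cases:
\begin{multline}
A_{Qg}^{(4)}=\frac{4T_F}{N}\biggl\{\frac{23\,\delta^3}{8640}L^7+\frac{\delta^2(112\beta_0-57C_F)}{8640}L^6\\
+\Bigl[\frac{\delta^3(35\zeta_2-1)}{576}-\frac{5\delta^2(5K+2c)}{576}
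+\frac{\delta(46\beta_0^2-33\beta_0C_F+9C_F^2)}{2880}\Bigr]L^5+O(L^4)\biggr\}.
\label{four}
\end{multline}

No massive three-loop input has been used, so $\rho_3$ tests (\ref{poly}). Ref.~\cite{AQG} gives the $\ep^0$ term $a_{Qg}^{(3)}$ of the OME with bare coupling and bare mass. Up to $O(L^2)$, this is $4T_F/N$ times the $\ep^0$ term of
\[
\rho_3+\Bigl[\frac{\delta L-b}{\ep}+\frac{2\beta_0}{\ep}-\frac{\tau}{\ep}-12C_F\Bigr]\rho_2 .
\]
The four terms in the bracket come from $\Omega$, the coupling, $\hat A_{gg}^{(1)}$ and the mass counterterm. With $L_x=\ln(1-x)$, the inverse Mellin transform of $L^k/N$ is $(-1)^k[L_x^k-\binom k2\zeta_2L_x^{k-2}+\dots]$. For $SU(3)$ we find
\[
a_{Qg}^{(3)}=\frac{100}{27}L_x^5+\frac{40N_F-665}{81}L_x^4
+\Bigl[\frac{2080}{81}\zeta_2+\frac{400N_F-9200}{243}\Bigr]L_x^3+O(L_x^2).
\]
Eqs.~(4.5) and (4.7) of \cite{AQG} give, for both polarizations, the coefficients
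\[
3.703703704,\qquad -8.20987654+0.49382716\,N_F,\qquad 4.380199906+1.646090535\,N_F .
\]
All five numbers agree with ours. In addition, (\ref{rec}) at $n=4$ and $\ep=0$ gives $n_fC_A^3[\frac{22}{27}L_x^5+(\frac{293}{27}-\frac{80}{9}\zeta_2)L_x^4]$ for the $n_fC_A^3$ part of the four-loop splitting function $P_{qg}$, as predicted in \cite{SMVV}.

\paragraph{Transitions from a light quark.}
Put $\ell=\ln(v/v_0)$ and
\[
h=6\int_0^1dy\,y\bar y\ln\Bigl(1+\frac{y\bar yv}{m^2}\Bigr),\qquad
\Lambda=N_F\ell+h,\qquad \Lambda_0=[N_F+\theta(\ell)]\,\ell .
\]
At $\ep=0$ we have $\alpha=a/(1-a\tau\Lambda)$, and $\Lambda_0$ replaces $\Lambda$ in the subtraction terms. Let $V=\sum_\lambda f_\lambda(0)V_\lambda/(4T_F)$, where $V_\lambda$ is the $\ep^0$ term of (\ref{V}) for the heavy flavor, and let $V_\infty$ be its massless counterpart. For $0<s<1$, Euler's beta integral gives
\begin{equation}
\int_{-\infty}^\infty d\ell\,e^{-s\ell}\,h=\frac{E(s)}{s^2},\qquad
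\int_{-\infty}^\infty d\ell\,e^{-s\ell}\,V=-\frac{U(s)}{s^2},
\label{mel}
\end{equation}
and hence $V_\infty=-U_0\ell-U_1$.

We add the subtracted integrals to (\ref{X}), with $c_n=2C_F\tau^{n-1}$ and $n_k=(N_F+1)^k-N_F^k$. The complete $C_FT_F^{n-1}$ terms for all $n\ge2$ are
\begin{align}
A_{qq,Q}^{{\rm NS},(n)}&=c_n\Bigl\{n_{n-1}\frac{R_n}{n}+R_0\int d\ell\,\bigl(\Lambda^{n-1}-\Lambda_0^{n-1}\bigr)\Bigr\},\nonumber\\
A_{gq,Q}^{(n)}&=c_n\Bigl\{n_{n-1}\,r_n+n\,r_0\int d\ell\,\bigl(\Lambda^{n-1}-\Lambda_0^{n-1}\bigr)\Bigr\},\nonumber\\
A_{Qq}^{{\rm PS},(n)}&=3c_n\Bigl\{(N_F+1)^{n-2}Y_n+(n-1)\int d\ell\,\bigl(\Lambda^{n-2}V-\theta(\ell)\Lambda_0^{n-2}V_\infty\bigr)\Bigr\},\nonumber\\
A_{qq,Q}^{{\rm PS},(n)}&=3c_nN_F\Bigl\{n_{n-2}\,Y_n+(n-1)\int d\ell\,V_\infty\bigl(\Lambda^{n-2}-\Lambda_0^{n-2}\bigr)\Bigr\}.
\label{all}
\end{align}
The integrals run over the real line and converge exponentially. The first line covers the vector, transversity and axial operators. The singlet formulas hold for even $N$ in the unpolarized and odd $N$ in the polarized case.

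For the highest power of $N_F$, all integrals follow from (\ref{mel}):
\[
\int d\ell\,\ell^k\,[h-\theta(\ell)\ell]=(-1)^kk!\,E_{k+2},\qquad
\int d\ell\,\ell^k\,[V-\theta(\ell)V_\infty]=-(-1)^kk!\,U_{k+2}.
\]
With $s_n=(-1)^n(n-1)!$, the coefficients of $c_nN_F^{n-2}$ are
\begin{align}
A_{qq,Q}^{\rm NS}:&\quad \frac{n-1}{n}R_n+s_nR_0E_n, &
A_{Qq}^{\rm PS}:&\quad 3\,(Y_n-s_nU_n),\nonumber\\
A_{gq,Q}:&\quad (n-1)\,r_n+n\,s_nr_0E_n, &
A_{qq,Q}^{\rm PS}:&\quad 3(n-2)(Y_n-s_nU_0E_n)+3s_nU_1E_{n-1}.
\label{lead}
\end{align}
The Pochhammer symbols are expanded by $(1+x)_N=N!\exp[-\sum_k(-x)^kS_k(N)/k]$. Only single harmonic sums therefore occur in (\ref{lead}) at any order. In the counting of \cite{BBK}, the one basic function $S_1(N)$ suffices.

At four loops one needs
\begin{align*}
g&=1-\tfrac53\ep-\tfrac13\ep^2+\left(2\zeta_3-\tfrac13\right)\ep^3+\left(3\zeta_4-\tfrac{10}3\zeta_3-\tfrac13\right)\ep^4+\dots,\\
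E&=1+\tfrac{31}{18}s^2+\left(2\zeta_3-\tfrac{197}{81}\right)s^3+\left(\tfrac{1141}{216}-3\zeta_4\right)s^4+\dots\,.
\end{align*}
For example, with $f_k$ from (\ref{fk}), the $N_F^2$ part of the three non-singlet OMEs is
\begin{equation}
A_{qq,Q}^{{\rm NS},(4)}\Big|_{N_F^2}=\frac{32}{9}C_FT_F^3N_F^2\Bigl[f_4-\frac53f_3-\frac13f_2
+\Bigl(2\zeta_3-\frac13\Bigr)f_1+\Bigl(\frac{1132}{27}-\frac{10}{3}\zeta_3-21\zeta_4\Bigr)f_0\Bigr].
\end{equation}
The unpolarized four-loop coefficients of $C_FT_F^3N_F^2$ at $N=2$ are
\begin{align*}
A_{qq,Q}^{\rm NS}:&\ -\tfrac{432640}{2187}+\tfrac{1024}{81}\zeta_3+\tfrac{896}{9}\zeta_4, &
A_{Qq}^{\rm PS}:&\ -\tfrac{126032}{729}-\tfrac{256}{27}\zeta_3+\tfrac{896}{9}\zeta_4,\\
A_{gq,Q}:&\ \phantom{-}\tfrac{1718224}{2187}-\tfrac{3328}{81}\zeta_3-\tfrac{3584}{9}\zeta_4, &
A_{qq,Q}^{\rm PS}:&\ -\tfrac{100832}{243}+\tfrac{1024}{27}\zeta_3+\tfrac{1792}{9}\zeta_4 .
\end{align*}

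These four numbers add up to zero, as momentum conservation requires. The sum rule was not imposed, and it holds for all $n$ and $N_F$. At $N=2$ one has
\[
R=-3H,\qquad \eta_T(0)=\tfrac13,\qquad r_0=-R_0=\tfrac43,\qquad U=\tfrac49\left(1+\tfrac s4\right)E,
\]
so that $V=-\frac49(h+\frac14\,dh/d\ell)$. In the sum of the four lines of (\ref{all}), the terms without integrals give $c_nn_{n-1}(R_n/n+r_n+3Y_n)=0$. The integrands add up to $-\frac13c_n\,d(\Lambda^{n-1}-\Lambda_0^{n-1})/d\ell$, whose integral vanishes.

At $n=3$ we compare with the renormalized $A_{qq,Q}^{{\rm PS},(3)}$ of \cite{NF}. In units of $C_FT_F^2N_F$, the terms of highest weight in (\ref{lead}) are
\[
\frac{(N^2+N+2)^2}{(N-1)N^2(N+1)^2(N+2)}\Bigl[\frac{80}{27}\left(S_1^3+3S_1S_2+2S_3\right)+\frac{256}{9}\zeta_3\Bigr],
\]
and the full second moment is $-\frac{52168}{2187}+\frac{1024}{81}\zeta_3$. Both agree. In the same units, and omitting $\zeta$-values, the bare non-singlet OME (\ref{bare}) at three loops is
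\[
-\frac{32}{27\ep^3}\Bigl(1-\frac53\ep+10\ep^2-\frac{868}{27}\ep^3+\dots\Bigr)f(\ep).
\]
For $\kappa=1$, its $\ep^0$ term reproduces the $\zeta$-independent part of the transversity result of \cite{NF} for general $N$.

\section{Conclusions}

\noindent
We have extended the unpolarized and polarized massive OMEs beyond three loops in two directions. For $g\to Q$, the three highest large-$N$ logarithms follow at every order from (\ref{rec}) and (\ref{main}), with the closed form (\ref{LL}) for the leading tower and the four-loop term (\ref{four}). This part relies on the expansion by regions. It reproduces analytically the corresponding three-loop coefficients of \cite{AQG} and explains why they do not depend on the polarization. For all transitions from a light quark, direct calculation gives the color factor $C_FT_F^{n-1}$ at every order and for general $N$, Eq.~(\ref{all}), with the highest power of $N_F$ in closed form. The complete four-loop OMEs remain unknown. The terms given here provide tests for their calculation and constraints for approximations based on fixed moments.

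\end{document}
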